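\documentclass{amsart}

\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[A short derivation of the Racah coefficients of $sl_{-1}(2)$]{A two-diagonal derivation of the Racah coefficients of the $sl_{-1}(2)$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Genest, Vinet and Zhedanov that expresses the Racah coefficients of $sl_{-1}(2)$ through Bannai-Ito polynomials. The product states whose middle factor is the vacuum are projected onto the lowest weight vectors. In the resulting basis, both intermediate Casimir operators are two-diagonal. The spectra, the recurrence relation, the weights and the normalization all follow from these two matrices. The Bannai-Ito algebra is not used; its relations are obtained as a consequence.
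\end{abstract}

\maketitle

\section*{Introduction}

The algebra $sl_{-1}(2)$ of \cite{TVZ-Hopf} is the superalgebra $\mathfrak{osp}(1|2)$ with its grade involution adjoined, and its positive discrete series describes parabosonic oscillators. Three such oscillators can be coupled in two ways. The subject of this paper is the matrix of Racah coefficients that relates the two couplings.

The Bannai-Ito (BI) polynomials appeared in \cite{BI} as the $q=-1$ case in the classification of polynomials with Leonard duality, and their theory was developed in \cite{TVZ-BI}. Genest, Vinet and Zhedanov \cite{GVZ} proved that they give the Racah coefficients of $sl_{-1}(2)$. Their proof has four steps. The anticommutators of the intermediate Casimir operators are computed in the triple tensor product, which gives the BI algebra. The spectra are taken from the Clebsch-Gordan problem. Two cubic relations are solved for an unknown tridiagonal matrix. Finally, the known orthogonality relation of the BI polynomials supplies the normalization, separately in even and odd dimension.

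The later treatments known to us also pass through the BI algebra. Its representations are constructed in \cite{Review,Laplace,Dirac}, its relations are explained by the universal $R$-matrix in \cite{CVZ}, and Huang \cite{Huang-1,Huang-2} classifies its finite-dimensional irreducible modules in two-diagonal form and identifies them in spaces of Dunkl monogenics. Closest to the present work is the superspace model of Cramp\'e, De Bie, Iliev and Vinet \cite{CDIV}. Their formulas for two Casimir operators on lowest weight vectors are in fact two-diagonal when read on monomials. They proceed from there by way of Jacobi polynomials, and invoke the BI algebra to obtain tridiagonality.

Our approach is to work modulo the image of the raising operator, with the middle oscillator in its ground state. The definition of the Casimir operator then shows at once that the two intermediate Casimir operators are two-diagonal, in opposite directions. Since they are also symmetric, this determines the Racah coefficients. None of the four steps above is needed, and both parities are handled by one calculation. The tools are classical. Projection onto extremal vectors is an old method in recoupling theory \cite{Tolstoy}, and lowest weight vectors are parametrized by their restriction to a coordinate plane in \cite{Dirac}. The two-diagonal form is Terwilliger's split form of a Leonard pair, and the use of duality to find the weights belongs to the same theory \cite{Ter-1,Ter-2}. Expansions of orthogonal polynomials over Newtonian bases are studied in \cite{TVZ-BI,VZ}. No result of these works is assumed; we rely only on the definitions recalled in section 1.

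In section 2, the Racah problem is posed and the two-diagonal basis is constructed. In section 3, the recurrence relation of the BI polynomials is derived from it. In section 4, the weights and norms are computed and the theorem is stated in full. We close by deducing the relations of the BI algebra and the Leonard triple property.

\section{The $sl_{-1}(2)$ algebra and Bannai-Ito polynomials}

\subsection{Modules and coproduct}
The generators $J_0$, $J_\pm$, $R$ of $sl_{-1}(2)$ obey
\[
[J_0,J_\pm]=\pm J_\pm,\qquad \{J_+,J_-\}=2J_0,\qquad [J_0,R]=\{J_\pm,R\}=0,\qquad R^2=1,
\]
and commute with the Casimir operator
\begin{equation}\label{Cas}
\mathcal Q=(J_+J_--J_0+1/2)R.
\end{equation}
For $\epsilon=\pm1$ and $\mu>-1/2$, the real module $(\epsilon,\mu)$ has a basis $\ket n$, $n\geqslant0$, with
\begin{gather*}
J_0\ket n=(n+\mu+1/2)\ket n,\qquad R\ket n=\epsilon(-1)^n\ket n,\\
J_+\ket n=\ket{n+1},\qquad J_-\ket n=[n]_\mu\ket{n-1},\qquad [n]_\mu=n+\mu(1-(-1)^n).
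\end{gather*}
These vectors are taken orthogonal, with squared norms $[1]_\mu\cdots[n]_\mu$. Then $J_+$ and $J_-$ are mutually adjoint, and $J_0$, $R$, $\mathcal Q$ are symmetric. The tensor product of two modules is a module with the same adjointness properties under
\begin{equation}\label{cop}
J_0^{(12)}=J_0^{(1)}+J_0^{(2)},\qquad J_\pm^{(12)}=J_\pm^{(1)}R^{(2)}+J_\pm^{(2)},\qquad R^{(12)}=R^{(1)}R^{(2)}.
\end{equation}

\subsection{Bannai-Ito polynomials}
The monic BI polynomials with parameters $\rho_1,\rho_2,r_1,r_2$ are defined by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
xP_n(x)=P_{n+1}(x)+(\rho_1-A_n-C_n)P_n(x)+A_{n-1}C_nP_{n-1}(x).
\end{equation}
Here $C_0=0$ and, with $\sigma_n=n+\rho_1+\rho_2-r_1-r_2$ and $n\geqslant1$,
\begin{align*}
4\sigma_nA_{n-1}&=\begin{cases}(n+2\rho_1-2r_1)(n+2\rho_1-2r_2),&n\text{ odd},\\ (2\sigma_n-n)(n+2\rho_1+2\rho_2),&n\text{ even},\end{cases}\\
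-4\sigma_nC_n&=\begin{cases}(n+2\rho_2-2r_1)(n+2\rho_2-2r_2),&n\text{ odd},\\ n(n-2r_1-2r_2),&n\text{ even}.\end{cases}
\end{align*}
Induction in \eqref{rec} gives
\begin{equation}\label{value}
P_n(\rho_1)=A_0A_1\cdots A_{n-1}.
\end{equation}

Fix $\mu_1,\mu_2,\mu_3>-1/2$ and an integer $N\geqslant0$. The parameters that we need are
\begin{equation}\label{par}
\begin{gathered}
\mu_4=N+1+\mu_1+\mu_2+\mu_3,\qquad \epsilon_4=(-1)^N,\\
2\rho_1=\mu_2+\mu_3,\quad 2\rho_2=\mu_1+\epsilon_4\mu_4,\quad 2r_1=\mu_3-\mu_2,\quad 2r_2=\epsilon_4\mu_4-\mu_1.
\end{gathered}
\end{equation}
For these, $\sigma_n=n+\mu_1+\mu_2$, which is positive for $n\geqslant1$. In terms of
\[
\eta_n=(-1)^{N-n},\qquad f_n=\mu_2+(-1)^n\mu_1,\qquad g_n=\mu_3+\eta_n\mu_4,
\]
the even and odd cases merge:
\begin{equation}\label{AC}
A_{n-1}=\frac{(\sigma_n+f_n)(\sigma_n+g_n)}{4\sigma_n},\qquad C_n=-\frac{(\sigma_n-f_n)(\sigma_n-g_n)}{4\sigma_n}.
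\end{equation}
Put $\tau_n=f_ng_n/\sigma_n$ for $n\geqslant1$ and $\tau_0=g_0$. Then $4A_{n-1}=f_n+g_n+\sigma_n+\tau_n$ and $4C_n=f_n+g_n-\sigma_n-\tau_n$, the latter also at $n=0$. Since $f_n+f_{n+1}=2\mu_2$ and $g_n+g_{n+1}=2\mu_3$, it follows that
\begin{equation}\label{diag}
\rho_1-A_n-C_n=(\tau_n-\tau_{n+1}-1)/4.
\end{equation}

\section{The Racah problem and a two-diagonal basis}

Let $V=(\epsilon_1,\mu_1)\otimes(\epsilon_2,\mu_2)\otimes(\epsilon_3,\mu_3)$, with basis $\ket{n_1,n_2,n_3}$. Generators without a superscript will act on all of $V$. By \eqref{cop},
\begin{equation}\label{total}
J_\pm=J_\pm^{(12)}R^{(3)}+J_\pm^{(3)}=J_\pm^{(1)}R^{(23)}+J_\pm^{(23)}.
\end{equation}
Let $K_1=\mathcal Q_{12}$ and $K_2=\mathcal Q_{23}$ be the Casimir operators of the pairs $(12)$ and $(23)$, and let $\mathcal Q_4$ be that of $V$. The operators $K_1$, $K_2$ are symmetric. They commute with $J_0$ and $R$ and, by \eqref{total}, with $J_\pm$. The Racah coefficients are the scalar products of their normalized eigenvectors in a joint eigenspace of $J_0$ and $\mathcal Q_4$.

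We may take $\epsilon_1=\epsilon_2=\epsilon_3=1$. Indeed, multiplying $\ket{n_1,n_2,n_3}$ by $(\epsilon_2\epsilon_3)^{n_1}\epsilon_3^{n_2}$ is an isometry that turns $K_1$, $K_2$, $\mathcal Q_4$ into $\epsilon_1\epsilon_2$, $\epsilon_2\epsilon_3$, $\epsilon_1\epsilon_2\epsilon_3$ times the corresponding operators of that case.

\subsection{Lowest weight vectors}
Let $V_N$ be the span of the states with $n_1+n_2+n_3=N$, and let $W_N$ be the kernel of $J_-$ in $V_N$. By adjointness,
\[
V_N=W_N\oplus J_+V_{N-1}
\]
is an orthogonal decomposition. Both summands are stable under $K_1$ and $K_2$, so these operators commute with the projection $\Pi$ onto $W_N$. Now
\begin{multline*}
J_+\ket{n_1,n_2,n_3}=(-1)^{n_3}\ket{n_1,n_2+1,n_3}\\
+(-1)^{n_2+n_3}\ket{n_1+1,n_2,n_3}+\ket{n_1,n_2,n_3+1}.
\end{multline*}
Looking at the components with the largest $n_2$, one sees that $J_+$ is injective. Hence $\dim W_N=\dim V_N-\dim V_{N-1}=N+1$. The same formula lowers $n_2$ step by step to $0$ modulo $J_+V_{N-1}$. The $N+1$ vectors
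\[
w_k=\Pi\,\ket{k,0,N-k},\qquad k=0,\ldots,N,
\]
therefore form a basis of $W_N$.

By \eqref{Cas}, $\mathcal Q_4$ takes the value $-\epsilon_4\mu_4$ on $W_N$. A sequence $(-1)^n(n+\gamma)$, $n\geqslant0$, has no repeated term when $\gamma>-1/2$, so this value determines $N$. As $V=\bigoplus_{N,m}J_+^mW_N$, the joint eigenspaces of $J_0$ and $\mathcal Q_4$ are the spaces $J_+^mW_N$. On each of them, $J_-J_+=J_0-\mathcal Q_4R+1/2$ is a scalar. Thus $J_+^m$ acts on $W_N$ as a nonzero multiple of an isometry, and it commutes with $K_1$ and $K_2$. The Racah coefficients are consequently independent of $m$ and can be computed in $W_N$.

\subsection{Action of the Casimir operators}
Set
\[
\theta_n=(-1)^{n+1}(n+\mu_1+\mu_2+1/2),\qquad \theta_n^*=(-1)^{n+1}(n+\mu_2+\mu_3+1/2).
\]
Neither sequence has a repeated term. Let $k+j=N$. Since $J_-^{(2)}$ annihilates $\ket{k,0,j}$, the definition \eqref{Cas} gives
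\begin{align*}
K_1\ket{k,0,j}&=\theta_k\ket{k,0,j}+(-1)^k[k]_{\mu_1}\,J_+^{(12)}\ket{k-1,0,j},\\
K_2\ket{k,0,j}&=\theta^*_j\ket{k,0,j}+(-1)^j[j]_{\mu_3}\,J_+^{(23)}\ket{k,0,j-1}.
\end{align*}
Since $\Pi J_+=0$, the two forms of $J_+$ in \eqref{total} give
\[
\Pi J_+^{(12)}\ket{k-1,0,j}=(-1)^{j+1}w_{k-1},\qquad \Pi J_+^{(23)}\ket{k,0,j-1}=(-1)^jw_{k+1}.
\]
Therefore, with $w_{-1}=w_{N+1}=0$,
\begin{equation}\label{split}
\begin{split}
K_1w_k&=\theta_kw_k-\epsilon_4[k]_{\mu_1}w_{k-1},\\
K_2w_k&=\theta^*_{N-k}w_k+[N-k]_{\mu_3}w_{k+1}.
\end{split}
\end{equation}
In particular, $K_1$ and $K_2$ have the simple spectra $\theta_0,\ldots,\theta_N$ and $\theta_0^*,\ldots,\theta_N^*$ on $W_N$. From here on, we use only \eqref{split} and the fact that $K_1$ and $K_2$ are symmetric.

\section{The recurrence relation}

The operator $X=-K_2/2-1/4$ has the eigenvalues
\begin{equation}\label{grid}
x_\ell=\tfrac12\big[(-1)^\ell(\ell+\mu_2+\mu_3+1/2)-1/2\big],\qquad \ell=0,\ldots,N.
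\end{equation}
Define $z_0=w_0$ and $z_{k+1}=(X-x_{N-k})z_k$. By \eqref{split}, $z_k$ is a nonzero multiple of $w_k$ for $k\leqslant N$, while $z_{N+1}=0$, and
\[
K_1z_k=\theta_kz_k+\varphi_kz_{k-1},\qquad \varphi_k=\tfrac12\epsilon_4[k]_{\mu_1}[N+1-k]_{\mu_3}.
\]
The eigenvector of $K_1$ with eigenvalue $\theta_n$ is thus
\[
e_n=\sum_{k=0}^n\frac{\varphi_n\varphi_{n-1}\cdots\varphi_{k+1}}{(\theta_n-\theta_{n-1})\cdots(\theta_n-\theta_k)}\,z_k.
\]
Since $\varphi_{N+1}=0$, this formula also gives $e_{N+1}=0$. Using $\theta_n-\theta_{n-1}=2(-1)^{n+1}\sigma_n$ and $\theta_n-\theta_{n-2}=2(-1)^{n+1}$, we can write its first terms as
\begin{equation}\label{top}
e_n=z_n+t_nz_{n-1}-\sigma_{n-1}t_{n-1}t_n\,z_{n-2}+\cdots,
\end{equation}
where $t_0=0$ and $4\sigma_nt_n=-\eta_n[n]_{\mu_1}[N+1-n]_{\mu_3}$.

The vectors $e_0,\ldots,e_N$ are orthogonal because $K_1$ is symmetric. Moreover, $Xe_n-e_{n+1}$ lies in the span of $e_0,\ldots,e_n$. As $X$ is symmetric, $\langle Xe_n,e_j\rangle=\langle e_n,Xe_j\rangle$ vanishes for $j\leqslant n-2$ and equals $\|e_n\|^2$ for $j=n-1$. Hence, for $0\leqslant n\leqslant N$ and with $e_{-1}=0$,
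\begin{equation}\label{three}
Xe_n=e_{n+1}+b_ne_n+u_ne_{n-1},\qquad u_n=\|e_n\|^2/\|e_{n-1}\|^2\quad(n\geqslant1).
\end{equation}
Insert \eqref{top} and use $Xz_k=z_{k+1}+x_{N-k}z_k$. The coefficients of $z_n$ and $z_{n-1}$ give
\begin{align}
b_n&=x_{N-n}+t_n-t_{n+1},\label{b}\\
u_n&=t_n\big[(x_{N-n+1}-x_{N-n})+(\sigma_{n+1}t_{n+1}-\sigma_{n-1}t_{n-1})-t_n\big].\label{u}
\end{align}

It remains to evaluate these two expressions. Since $[n]_{\mu_1}=\sigma_n-f_n$ and $[N+1-n]_{\mu_3}=\eta_ng_n-\sigma_n$, we have
\[
4t_n=\frac{(\sigma_n-f_n)(\eta_n\sigma_n-g_n)}{\sigma_n}=\eta_n[n]_{\mu_1}-g_n+\tau_n,
\]
and the last form holds at $n=0$ as well. Thus \eqref{b} becomes
\begin{align*}
4b_n&=\eta_n\big[(2N-2n+2\mu_2+2\mu_3+1)+(2n+1+2\mu_1)-2\mu_4\big]-1+\tau_n-\tau_{n+1}\\
&=\tau_n-\tau_{n+1}-1.
\end{align*}
By \eqref{diag}, $b_n=\rho_1-A_n-C_n$.

For \eqref{u}, the rule $[k+2]_\mu=[k]_\mu+2$ gives the second of the identities
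\begin{align*}
x_{N-n+1}-x_{N-n}&=-\eta_n(N-n+\mu_2+\mu_3+1),\\
\sigma_{n+1}t_{n+1}-\sigma_{n-1}t_{n-1}&=\tfrac12\eta_n\big([N-n]_{\mu_3}-[n-1]_{\mu_1}\big).
\end{align*}
Their sum is $-\frac12\eta_n(\mu_4+\eta_n\mu_3+f_n)=-\frac12(g_n+\eta_nf_n)$. Hence
\[
u_n=-t_n\Big[\frac{g_n+\eta_nf_n}{2}+t_n\Big]=-t_n\,\frac{(\sigma_n+f_n)(\eta_n\sigma_n+g_n)}{4\sigma_n}=-\frac{(\sigma_n^2-f_n^2)(\sigma_n^2-g_n^2)}{16\sigma_n^2},
\]
which is $A_{n-1}C_n$ by \eqref{AC}. So \eqref{three} is the recurrence relation \eqref{rec}, and
\begin{equation}\label{eP}
e_n=P_n(X)w_0,\qquad \|e_n\|^2=h_n\|w_0\|^2,\qquad h_n=\prod_{j=1}^nA_{j-1}C_j>0.
\end{equation}

\section{Duality and Racah coefficients}

Let $v_\ell$ be a unit eigenvector of $K_2$ in $W_N$ with eigenvalue $\theta_\ell^*$. The Racah coefficients are $\mathcal R_{n\ell}=\langle v_\ell,e_n\rangle/\|e_n\|$. Since $Xv_\ell=x_\ell v_\ell$, equation \eqref{eP} gives
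\begin{equation}\label{R}
\mathcal R_{n\ell}=\mathcal R_{0\ell}\,P_n(x_\ell)/\sqrt{h_n}.
\end{equation}
We choose the sign of $v_\ell$ so that $\mathcal R_{0\ell}\geqslant0$.

To find $\mathcal R_{0\ell}$, let a star denote the exchange of $\mu_1$ and $\mu_3$. The basis $(-\epsilon_4)^kw_{N-k}$ satisfies \eqref{split} with $(K_1,\mu_1)$ and $(K_2,\mu_3)$ exchanged. The starred version of \eqref{R} therefore holds up to signs, that is, $\mathcal R_{n\ell}^2=\mathcal R_{n0}^2P_\ell^*(x_n^*)^2/h_\ell^*$. Take $n=0$ and note that $x_0^*=\rho_1^*$. Then \eqref{value} yields
\begin{equation}\label{Omega}
\mathcal R_{0\ell}^2=\mathcal R_{00}^2\,\Omega_\ell,\qquad \Omega_\ell=\prod_{j=1}^\ell\frac{A_{j-1}^*}{C_j^*}.
\end{equation}

To find $\mathcal R_{00}$, we compute $\langle e_N,z_N\rangle$ in two ways. By \eqref{top} and orthogonality, it equals $\|e_N\|^2=h_N\|w_0\|^2$. On the other hand, $z_N=(X-x_1)\cdots(X-x_N)w_0$ has a component along $v_0$ only, so the same quantity is $\|w_0\|^2\mathcal R_{00}^2P_N(x_0)\prod_{j=1}^N(x_0-x_j)$. With $x_0=\rho_1$ and \eqref{value}, this gives
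\begin{equation}\label{Phi}
\frac{h_n}{\mathcal R_{00}^2}=\Phi_{N,n},\qquad\text{where}\quad \Phi_{N,n}=h_n\prod_{j=1}^N\frac{x_0-x_j}{C_j}.
\end{equation}
Together, \eqref{R}, \eqref{Omega} and \eqref{Phi} prove the main result of \cite{GVZ}.

\begin{theorem}
Let $\mu_1,\mu_2,\mu_3>-1/2$ and $\epsilon_1,\epsilon_2,\epsilon_3=\pm1$. The eigenvalues of $\mathcal Q_4$ on $V$ are $(-1)^{N+1}\epsilon_1\epsilon_2\epsilon_3(N+1+\mu_1+\mu_2+\mu_3)$, $N\geqslant0$. A joint eigenspace of $J_0$ and $\mathcal Q_4$ with label $N$ has dimension $N+1$. On it, $\mathcal Q_{12}$ and $\mathcal Q_{23}$ have the simple eigenvalues $\epsilon_1\epsilon_2\theta_n$ and $\epsilon_2\epsilon_3\theta^*_\ell$, with $n,\ell=0,\ldots,N$. For a suitable choice of phases, the corresponding Racah coefficients are
\[
\mathcal R_{n\ell}=\sqrt{\frac{\Omega_\ell}{\Phi_{N,n}}}\;P_n(\rho_1,\rho_2,r_1,r_2;x_\ell),
\]
whatever the eigenvalue of $J_0$. Here $P_n$ is the monic Bannai-Ito polynomial with the parameters \eqref{par}, and $x_\ell$, $\Omega_\ell$, $\Phi_{N,n}$ are given by \eqref{grid}, \eqref{Omega}, \eqref{Phi}.
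\end{theorem}

The matrix $(\mathcal R_{n\ell})$ is orthogonal, so the relation $\sum_\ell\Omega_\ell P_n(x_\ell)P_{n'}(x_\ell)=\Phi_{N,n}\delta_{nn'}$ has been proved along the way. The case $\mu_1=\mu_2=\mu_3=0$ of three ordinary oscillators is included.

For comparison with \cite{GVZ}, we write the products with Pochhammer symbols by grouping their even and odd factors. For $\nu\in\{0,1\}$, one obtains from \eqref{AC}
\begin{align*}
\Omega_{2k+\nu}&=(-1)^\nu\frac{(1+2\rho_1)_k(1+\rho_1+\rho_2)_k}{k!\,(1+\rho_1-\rho_2)_k}\prod_{i=1}^2\frac{(\frac12+\rho_1-r_i)_{k+\nu}}{(\frac12+\rho_1+r_i)_{k+\nu}},\\
h_{2k+\nu}&=(-1)^\nu\frac{k!\,(\sigma_1)_k(1+\rho_1+\rho_2)_k(1-r_1-r_2)_k}{(\sigma_1)_{2k+\nu}^2}\prod_{i,j=1}^2(\tfrac12+\rho_i-r_j)_{k+\nu}.
\end{align*}
Likewise, with $L=\lceil N/2\rceil$ and $M=\lfloor N/2\rfloor$,
\[
\prod_{j=1}^N(x_0-x_j)=(-1)^MM!\,(1+\mu_2+\mu_3)_L,\qquad
\prod_{j=1}^NC_j=(-1)^MM!\,\frac{(\frac12+\mu_1)_L(\frac12+\mu_3)_L}{(1+\mu_1+\mu_2)_L},
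\]
so that
\[
\Phi_{N,n}=\frac{(1+\mu_1+\mu_2)_L(1+\mu_2+\mu_3)_L}{(\frac12+\mu_1)_L(\frac12+\mu_3)_L}\,h_n.
\]
On substituting \eqref{par}, these become the expressions listed in \cite[\S1.2]{GVZ} for $N$ even and for $N$ odd.

\section*{Conclusion: the Bannai-Ito algebra}

The Racah coefficients have been obtained from the two matrices \eqref{split}. The algebraic structure from which \cite{GVZ} starts now follows in a few lines; we keep $\epsilon_1=\epsilon_2=\epsilon_3=1$.

By \eqref{three}, $K_2$ is irreducible tridiagonal in the eigenbasis of $K_1$, with diagonal entries $(\tau_{n+1}-\tau_n)/2$. The dual statement also holds, so $(K_1,K_2)$ is a Leonard pair. Put
\[
\alpha_1=-2(\mu_1\mu_2+\epsilon_4\mu_3\mu_4),\quad \alpha_2=-2(\mu_2\mu_3+\epsilon_4\mu_1\mu_4),\quad \alpha_3=2(\mu_1\mu_3+\epsilon_4\mu_2\mu_4),
\]
so that $2\sigma_n\tau_n=2f_ng_n=(-1)^n\alpha_3-\alpha_2$. In the basis $e_n$, the operator $\{K_1,\{K_1,K_2\}\}-K_2$ has the entries $((\theta_i+\theta_j)^2-1)(K_2)_{ij}$. It is diagonal because $\theta_n+\theta_{n+1}=\pm1$, and its diagonal entries are $2\sigma_n\sigma_{n+1}(\tau_{n+1}-\tau_n)=2\alpha_3\theta_n+\alpha_2$. Defining $K_3=\{K_1,K_2\}-\alpha_3$ and using duality once more, we obtain the relations of the BI algebra:
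\[
\{K_1,K_2\}=K_3+\alpha_3,\qquad \{K_1,K_3\}=K_2+\alpha_2,\qquad \{K_2,K_3\}=K_1+\alpha_1.
\]

In the same basis, $K_3$ has the off-diagonal entries of $K_2$ up to sign, and the diagonal entries $(-1)^n(\tau_n+\tau_{n+1})/2$. The exchange of $\mu_1$ and $\mu_2$ fixes $\theta_n$ and $u_n$ and multiplies $\tau_n$ by $(-1)^n$. It therefore turns the matrices of $(K_1,K_2)$ into those of $(K_1,-K_3)$, up to the signs of the basis vectors. Hence $K_3$ has the eigenvalues $(-1)^i(i+\mu_1+\mu_3+1/2)$, $i=0,\ldots,N$, and $K_1$ is irreducible tridiagonal in its eigenbasis. So is $K_2=\{K_1,K_3\}-\alpha_2$, since consecutive eigenvalues of $K_3$ add up to $\pm1$. By duality, $K_1$ and $K_3$ are also irreducible tridiagonal in the eigenbasis of $K_2$. The three operators thus form a Leonard triple, as was found in \cite{GVZ} by modifying the coproduct.

\end{document}
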